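\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Z}{\mathbb{Z}_+}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pf}{\par\noindent\textit{Proof.} }
\newcommand{\pfof}[1]{\par\noindent\textit{Proof of #1.} }
\newcommand{\epf}{\hfill$\Box$\bigskip}

\begin{document}

\title{On the undecidability of explosion for bimolecular\\ stochastic reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\par\noindent{\bf Abstract:}
In this paper, we show that no algorithm decides whether the Markov chain of a mass-action reaction network is nonexplosive, even if each reaction has at most two reactant molecules and at most three product molecules. The problem is $\Pi^0_2$-complete, and neither bound can be lowered. For the networks that we construct, the chain is irreducible, the answer does not depend on the rate constants, and the deterministic rate equations have global solutions. As an application, we show that the drift functions of a nonexplosive network need not be bounded below by any prescribed computable function tending to infinity.
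\bigskip

\par\noindent{\bf Keywords:} Drift function. Explosion. Stochastic reaction network. Undecidability
\bigskip

\par\noindent{\bf AMS 2020 subject classification:} 60J27. 03D35. 92C42

\section{Introduction}

In this paper we determine how hard it is to tell whether a stochastic reaction network explodes, that is, performs infinitely many reactions in finite time with positive probability. The kinetics is mass action. We concentrate on bimolecular networks, whose transition rates are polynomials of degree at most two. Precise definitions are in Section \ref{sec:def}.

Such networks are the usual models in stochastic chemical kinetics, and they include many models of epidemics and populations. Nonexplosion is the first thing to verify about a model, since exact simulation and the truncation of the master equation both rely on it. The standard tool is a drift function. Its existence is sufficient for nonexplosion by Chen \cite{Chen}, see also Meyn and Tweedie \cite{MT}, and it is necessary by Spieksma \cite{Spieksma}. This equivalence does not tell one how to treat a given network. A network is a finite object, so one would like a criterion that can be evaluated from the list of reactions.

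Criteria of this kind are known for special classes. Anderson, Cappelletti, Koyama and Kurtz \cite{ACKK} proved that complex balanced networks are nonexplosive. They also showed by examples that the deterministic rate equations can be misleading, and they left the recognition of explosive networks as a hard general question. In dimension one, Xu, Hansen and Wiuf \cite{XHW} answered it in terms of a few computable parameters, see also \cite{WX}. Xu \cite{Xu} proved nonexplosion for endotactic networks of second order. We have not found the general question, or its bimolecular case, settled in the literature.

On the other hand, bimolecular networks can simulate Turing machines with a small probability of error, as shown by Soloveichik, Cook, Winfree and Bruck \cite{SCWB}; see also Angluin, Aspnes and Eisenstat \cite{AAE}. Zavattaro and Cardelli \cite{ZC} proved that probabilistic termination problems for them are undecidable. For polynomial differential equations with a given initial value, blow-up is undecidable by Gra\c{c}a, Buescu and Campagnolo \cite{GBC}. These results do not answer our question. If a simulated machine switches on an explosive reaction when it halts, then an error can switch it on too, and whether the switch can be reached at all is decidable \cite{KM}. The computation should therefore take place during the explosion. But two given molecules meet at a bounded rate, so the direct encounters between a control molecule and a small register, on which the usual simulation of a counter machine rests, cease before the explosion time. (Such slow steps are studied in \cite{CCDS}.) Moreover, nonexplosion concerns all initial states, including those with several control molecules and corrupted registers.

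The main contribution of this paper is that nonexplosion of bimolecular networks is $\Pi^0_2$-complete. It is thus undecidable even with an oracle for the halting problem. In our networks an explosion goes on only while a control molecule survives. The explosion itself supplies abundant short-lived messengers, through which the rare molecules communicate without meeting. They then execute infinitely many instructions in finite time, with only finitely many errors, whatever the rate constants are. The idea of climbing the arithmetical hierarchy by accelerated computation appears, for deterministic hybrid systems, in Asarin and Maler \cite{AM}. The problem that we reduce from, namely halting from every configuration, was shown to be $\Pi^0_2$-complete by Kurtz and Simon \cite{KS}; we prove the variant that we need.

The paper proceeds as follows. Section \ref{sec:def} collects the definitions and some preliminary facts. Section \ref{sec:main} contains the construction and the main theorem. Section \ref{sec:drift} draws the consequences for drift functions, and Section \ref{sec:conc} concludes. The proofs of the auxiliary lemmas are in the appendix.

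\section{Definitions, notation and preliminary facts}\label{sec:def}

Let $\Z=\{0,1,\dots\}$, and let $|x|$ be the sum of the coordinates of $x\in\Z^d$. We write $f\asymp g$ if $f/g$ is eventually bounded above and below by positive constants, which may be random.

\begin{definition}
A reaction network consists of $d$ species and finitely many reactions $y\to y'$, where $y\ne y'$ belong to $\Z^d$. It is called bimolecular if $|y|\le2$ and $|y'|\le3$ for each reaction. It is called fully open if it contains the inflow $0\to S$ and the outflow $S\to0$ of each species $S$.
\end{definition}

Given rate constants $\kappa_{y\to y'}>0$, the chain of the network is the minimal continuous-time Markov chain $(X_t)$ on $\Z^d$ with the generator
\[
{\cal A}V(x)=\sum_{y\to y'}\kappa_{y\to y'}\prod_{i=1}^d x_i(x_i-1)\cdots(x_i-y_i+1)\,\bigl(V(x+y'-y)-V(x)\bigr).
\]
It is irreducible if the network is fully open. The rate equations of the network are
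\[
\dot z=\sum_{y\to y'}\kappa_{y\to y'}z_1^{y_1}\cdots z_d^{y_d}\,(y'-y),\qquad z(0)\in[0,\infty)^d .
\]
The name of a species also denotes its current number of molecules. Let $t_\infty$ be the limit of the jump times, with $t_\infty=\infty$ if there are finitely many jumps.

\begin{definition}
The chain is called nonexplosive from $x$ if $\PP_x(t_\infty<\infty)=0$, and explosive from $x$ otherwise. It is called nonexplosive if it is nonexplosive from each state. A drift function is a function $V:\Z^d\to[0,\infty)$ such that $V(x)\to\infty$ as $|x|\to\infty$, and ${\cal A}V\le\alpha V$ for some $\alpha>0$.
\end{definition}

The next fact is the random time change representation, see e.g. \cite{AK}, combined with the law of large numbers. We use it without further reference.

\begin{proposition}
Fix a set of transitions, and let $\Lambda(t)$ be the integral over $[0,t]$ of their total rate along the path. For $t<t_\infty$, the number of these transitions up to time $t$ can be represented as $\Pi(\Lambda(t))$, where $\Pi$ is a unit Poisson process. Hence, almost surely, this number stays bounded if $\Lambda$ does, and is asymptotic to $\Lambda(t)$ otherwise.
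\end{proposition}

Put $\tau_k=\inf\{t:|X_t|>k\}$ and $u_k^\alpha(x)=\EE_x[e^{-\alpha\tau_k}]$ for $\alpha>0$. This is the probability that the jump chain of the process killed at rate $\alpha$ leaves $\{|x|\le k\}$ before it is killed. We use this discrete-time chain to test for explosion, as in \cite{Spieksma,Zhang}.

\begin{lemma}\label{lem:u}
Let $\alpha>0$.
\begin{itemize}
\item[(a)] The function $u^\alpha_k$ is the unique solution of the equations ${\cal A}u(x)=\alpha u(x)$ for $|x|\le k$ and $u(x)=1$ for $|x|>k$. It depends continuously on the rate constants, and ${\cal A}u_k^\alpha\le\alpha u_k^\alpha$ everywhere.
\item[(b)] The chain is nonexplosive from $x$ if and only if $u_k^\alpha(x)\downarrow0$ as $k\to\infty$.
\item[(c)] If $V\ge0$ and ${\cal A}V\le\alpha V$, then $u_k^\alpha(x)\inf_{|z|>k}V(z)\le V(x)$.
\end{itemize}
\end{lemma}
\pf See the appendix. \epf

A set $U\subseteq\Z$ is $\Sigma^0_2$ if $U=\{n:\exists a\,\forall b\ P(n,a,b)\}$ for a decidable relation $P$, which can always be taken primitive recursive. A set is $\Pi^0_2$ if its complement is $\Sigma_2^0$. It is $\Pi^0_2$-complete if, in addition, each $\Pi^0_2$ set is its preimage under a computable map. Complete sets exist, and they are not $\Sigma^0_2$; see \cite{Rogers}.

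A counter machine has finitely many registers with values in $\Z$, and finitely many labels. Each label $q$ carries one of the following instructions.
\begin{itemize}
\item $\mathrm{inc}(j,q')$, where $q'\ne q$: add one to register $j$ and go to $q'$.
\item $\mathrm{test}(j,j',q',q'')$, where $j'\ne j$ and $q''\ne q$: if register $j$ is positive, move one unit from it to register $j'$ and go to $q'$; otherwise go to $q''$.
\item $\mathrm{halt}$.
\end{itemize}
A test with $q'=q$ is said to empty $j$ into $j'$. A run may start from any label and any register contents.

\begin{lemma}\label{lem:machine}
Let $U$ be a $\Pi^0_2$ set.
\begin{itemize}
\item[(a)] One can compute from $n$ a machine ${\cal M}_n$ that has an infinite run if and only if $n\notin U$.
\item[(b)] There is a machine ${\cal M}$ with the following properties. Registers $1$ and $2$ are changed only by tests that move a unit from one of them to the other. Each infinite run returns infinitely often to a label $q_0$, from which the machine first empties $1$ into $2$ and then empties $2$ into $1$. There is an infinite run in which these two registers sum to $n$ if and only if $n\notin U$.
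\end{itemize}
\end{lemma}
\pf See the appendix. \epf

\section{Undecidability of explosion}\label{sec:main}

The objective of this section is to prove the following statement.

\begin{theorem}\label{thm:main}
Let $U$ be a $\Pi^0_2$ set.
\begin{itemize}
\item[(a)] One can compute from $n$ a fully open bimolecular network ${\cal N}_n$ such that, for all rate constants and all states $x$, the chain is nonexplosive from $x$ if and only if $n\in U$.
\item[(b)] There is a single bimolecular network ${\cal N}$, in which the sum $\ell(x)$ of four coordinates is conserved, such that, for all rate constants and all states $x$, the chain is nonexplosive from $x$ if and only if $\ell(x)\in U$.
\item[(c)] For all these networks and all rate constants, each solution of the rate equations exists for all $t\ge0$.
\end{itemize}
\end{theorem}

We build ${\cal N}_n$ from ${\cal M}_n$ and ${\cal N}$ from ${\cal M}$ in the same way. The \emph{control species} are the labels $q$, together with one more species $\hat q$ for each label $q$ that carries a test. The \emph{logical species} are the control species, together with a species $R_j$ and a marker $M_j$ for each register $j$. For a control species $p$, let $O(p)$ be the set of all other control species.

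A \emph{rule} $\rho$ consists of an action $S_\rho\to y_\rho$ on one logical molecule, a logical species $T_\rho$ called the trigger, and a set $Z_\rho$ of logical species called the vetoes. The rules are as follows.
\[
\begin{array}{l|l|c|l}
&\mbox{action}&\mbox{trigger}&\mbox{vetoes}\\ \hline
q\mbox{ carries }\mathrm{inc}(j,q')&q\to q'+R_j&q&O(q)\\ \hline
q\mbox{ carries }\mathrm{test}(j,j',q',q'')&q\to q''&q&O(q)\cup\{R_j,M_j\}\\
&R_j\to M_j&q&\{M_j\}\\
&q\to\hat q&M_j&O(q)\\
&M_j\to R_{j'}&\hat q&\emptyset\\
&\hat q\to q'&\hat q&O(\hat q)\cup\{M_j\}\\ \hline
q\mbox{ carries }\mathrm{halt}&q\to0&q&\emptyset\\ \hline
p\ne p'\mbox{ are control species}&p\to0&p'&\emptyset
\end{array}
\]
A rule is \emph{permitted} in a state if its trigger is present and all its vetoes are absent. It is \emph{enabled} if, in addition, $S_\rho$ is present. No rule increases the number of control molecules. Only the increment rules increase the number of logical molecules, and their triggers are control species.

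The network has five further species $A,F,B,D,W$, with the reactions
\begin{equation}\label{eq:engine}
\begin{gathered}
p+F\to p+F+A\quad(p\mbox{ a control species}),\qquad A+F\to A+2F,\\
2F\to2F+B,\qquad 2B\to2B+D,\qquad W+F\to2W.
\end{gathered}
\end{equation}
For each logical species $S$ it has a species $Y_S$, with the reactions
\begin{equation}\label{eq:Y}
S+D\to S+D+Y_S,\qquad Y_S+F\to F.
\end{equation}
For each rule $\rho$ it has a species $G_\rho$, with the reactions
\begin{gather}
T_\rho+B\to T_\rho+B+G_\rho,\qquad G_\rho+F\to F,\qquad G_\rho+Y_S\to Y_S\quad(S\in Z_\rho),\label{eq:G}\\
S_\rho+G_\rho\to y_\rho+G_\rho.\label{eq:fire}
\end{gather}
Finally, we add the inflow and the outflow of each species, except that in ${\cal N}$ we add none for $R_1,R_2,M_1,M_2$. Both networks are bimolecular, and ${\cal N}$ conserves $\ell=R_1+R_2+M_1+M_2$.

An occurrence of (\ref{eq:fire}) is a \emph{firing} of $\rho$. It is \emph{faulty} if $\rho$ is not permitted just before it. Roughly speaking, (\ref{eq:engine}) drives the explosion, $Y_S$ announces the presence of $S$, and $G_\rho$ is abundant only while $\rho$ is permitted. The species $W$ is there only for part (c).

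We shall use two auxiliary chains. The chain $X^{(1)}$ is obtained by deleting all inflows. The chain $X^{(2)}$ is obtained by deleting, in addition, the outflows of logical species and the faulty firings. For either chain, define the clock
\[
s(t)=\int_0^tF(v)\,dv .
\]
Rates with respect to this clock are the original rates divided by $F$.

\begin{lemma}\label{lem:engine}
\begin{itemize}
\item[(a)] For $X^{(1)}$ and $X^{(2)}$, from any initial state, the following holds almost surely on $\{t_\infty<\infty\}$. A control molecule and a molecule of $F$ are present at all times, $s\to\infty$ as $t\uparrow t_\infty$, and
\begin{equation}\label{eq:orders}
A\asymp s,\qquad F\asymp s^2,\qquad B\asymp s^3,\qquad D\asymp s^5 .
\end{equation}
\item[(b)] Fix initial numbers of logical molecules such that no sequence of firings of enabled rules removes the last control molecule. If $W(0)=0$ and $F(0)$ is large enough, then $X^{(2)}$ explodes with positive probability.
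\end{itemize}
\end{lemma}

\pf (a) Suppose that $t_\infty<\infty$ and that $A$ has finitely many births. The birth rate of $F$ is then at most a constant multiple of $F$. By comparison with a Yule process, $F$ has finitely many births. So does $W$, since each of its births consumes an $F$. The following now have bounded birth rates, and hence finitely many births, in turn: $B$; $D$; the $G_\rho$ whose trigger is a control species; the logical population as a whole; all other $G_\rho$ and all $Y_S$. The path then stays in a finite set, which contradicts $t_\infty<\infty$.

Thus $A$ has infinitely many births on $\{t_\infty<\infty\}$. Without inflows, neither $F$ nor the control population can return from zero, so both stay positive. In the clock $s$, the birth rate of $A$ lies between two positive constants. Therefore $s\to\infty$, and the number of births of $A$ is $\asymp s$.

We realize the outflows of $A,F,B,D,W$ by giving each molecule an independent exponential lifetime, measured in the original time. Fix $\theta<\infty$. For each of these species, a positive asymptotic fraction of the successive lifetimes exceeds $\theta$. Hence, on $\{t_\infty\le\theta\}$, the count of such a species is $\asymp$ its number of births, provided that it has infinitely many births and is consumed only finitely often by reactions other than its outflow. This gives $A\asymp s$. The number of births of $F$ is then $\asymp\int A\,ds\asymp s^2$.

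If $W$ had infinitely many births, we would get $W\asymp\int W\,ds$, so $W$ would grow exponentially in $s$. This is impossible, since only $O(s^2)$ molecules of $F$ have been available. So $W$ consumes finitely many molecules of $F$, and $F\asymp s^2$. Finally,
\[
B\asymp\int(F-1)\,ds\asymp s^3,\qquad D\asymp\int\frac{B(B-1)}{F}\,ds\asymp s^5 .
\]
As $\theta$ is arbitrary, (a) follows.

(b) Construct the chain from the above lifetimes and from independent unit Poisson processes, with $\Pi_A$ and $\Pi_F$ driving the births of $A$ and $F$. Let $\kappa$ be the smallest rate constant. Let $A^*(s)$ be the number of lifetimes exceeding $1$ among the first $\Pi_A(\kappa s)$ births of $A$. Let $F^*(s)$ be the corresponding number among the first $\Pi_F(\kappa\int_0^sA^*)$ births of $F$, and let $F_0^*$ be the corresponding number among the initial molecules of $F$. Then $F^*(s)\asymp s^2$, and the law of $F^*$ does not depend on $F(0)$.

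A control molecule is always present. Hence, on $\{t_\infty>1\}$, we have $A(t)\ge A^*(s(t))$ and $F(t)\ge F_0^*+F^*(s(t))$ for $t\le1$. If also $F_0^*\ge1$, then
\[
1=\int_0^{s(1)}\frac{ds}{F}\le\int_0^\infty\frac{ds}{F_0^*+F^*(s)} .
\]
The right hand side tends to zero in probability as $F(0)\to\infty$. So $\PP(t_\infty>1)\to0$. \epf

The next lemma is the main estimate. It says that an explosion is slow enough for the enabled rules to fire, while the messengers are fast enough to prevent all but finitely many errors.

\begin{lemma}\label{lem:rules}
For $X^{(1)}$ and $X^{(2)}$, from any initial state, the following assertions hold almost surely on $\{t_\infty<\infty\}$.
\begin{itemize}
\item[(a)] Let $\beta(x)$ be the total rate of faulty firings and of outflows of logical species, in the state $x$ of the full network. The integral of $\beta$ along the path over $[0,t_\infty)$ is finite.
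\item[(b)] A rule that is enabled at all times close enough to $t_\infty$ fires infinitely often.
\end{itemize}
\end{lemma}

\pf All times and rates in this proof refer to the clock $s$. This change of clock does not affect integrated rates. For an integer $K\ge2$, let $\zeta_K$ be the first time $s\ge K$ at which one of the inequalities
\begin{equation}\label{eq:stop}
K^{-1}s^2\le F\le Ks^2,\qquad K^{-1}s^3\le B\le Ks^3,\qquad D\ge K^{-1}s^5
\end{equation}
fails. By Lemma \ref{lem:engine}, on the event of explosion the clock reaches $K$ and $\zeta_K=\infty$, for all large $K$. We may therefore fix $K$, condition on the history up to time $K$, and prove the assertions on $\{\zeta_K=\infty\}$. Below, $c$ and $C$ are positive constants. They may depend on $K$, on this history and on the rate constants, and they may change from line to line.

For $K\le s<\zeta_K$, the reactions (\ref{eq:Y})--(\ref{eq:fire}) and the outflows have the following rates.
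\begin{itemize}
\item[(i)] The birth rate of $Y_S$ is at least $cs^3$ if $S$ is present, and zero otherwise. Each molecule of $Y_S$ dies at a rate in $[c,C]$.
\item[(ii)] The birth rate of $G_\rho$ lies in $[csT_\rho,CsT_\rho]$. Each molecule of $G_\rho$ dies through $F$ or the outflow at a rate in $[c,C]$. For $S\in Z_\rho$, it also dies through $Y_S$ at a rate in $[cY_S/s^2,CY_S/s^2]$.
\item[(iii)] The rate of (\ref{eq:fire}) in the full network lies in $[cS_\rho G_\rho/s^2,CS_\rho G_\rho/s^2]$.
\end{itemize}
We realize the births and deaths in (i) and (ii) by thinning Poisson processes. This gives two comparisons, valid up to $\zeta_K$. First, if $T_\rho$ has a deterministic upper bound, then $G_\rho$ is dominated by an immigration-death process with deterministic immigration rate and death rate $c$ per molecule. At a fixed time, such a process is at most its initial value plus a Poisson variable. Second, give each molecule a Poisson clock of rate $C$ whose rings include its death through $F$ or the outflow. Call the molecule \emph{durable} if this clock does not ring within one unit of time after its birth. While $S$ is present, the durable births of $Y_S$ include the points of a Poisson process of intensity $cs^3$. While $T_\rho$ is present, those of $G_\rho$ include the points of a Poisson process of intensity $cs$.

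\emph{Step 1: the logical population is small.} Put $\delta=1/20$. Let $m(s)$ be the initial number of logical molecules plus the number of firings of increment rules up to time $s$. It bounds both the logical population and the number of logical outflows so far. For an increment rule, $S_\rho$ and $T_\rho$ are bounded by the initial number of control molecules. Hence $\EE[G_\rho(s);s<\zeta_K]\le Cs$, and (iii) gives $\EE[m(s\wedge\zeta_K)]\le C\log s$. By Markov's inequality and the Borel--Cantelli lemma along powers of two, $m(s)=O(s^\delta)$ almost surely on $\{\zeta_K=\infty\}$.

Since this holds for each $K$, we may add the inequality $m(s)\le Ks^\delta$ to (\ref{eq:stop}), and we still have $\zeta_K=\infty$ for all large $K$ on the event of explosion. We use this new $\zeta_K$ from now on. For every rule, $G_\rho$ is dominated up to $\zeta_K$ by an immigration-death process $\widehat G_\rho$ with immigration rate $Cs^{1+\delta}$. In particular,
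\begin{equation}\label{eq:moment}
\EE[\widehat G_\rho(s)^2]\le Cs^{2+2\delta}.
\end{equation}
By (iii) and the bound on $m$, the expected number of changes of the logical species between the times $K$ and $s\wedge\zeta_K$ is at most $Cs^{2\delta}$.

\emph{Step 2: proof of (a).} Fix a rule $\rho$ and $L\ge2K$. Let $J$ be the set of times $s\in[L,2L]$ with $s<\zeta_K$ at which $\rho$ is not permitted. We claim that
\begin{equation}\label{eq:block}
\EE\int_JG_\rho(s)\,ds\le CL^{7/4}.
\end{equation}
Put $h=L^{1/4}$. Call $s$ \emph{settled} if no logical species changes during $[s-h,s]$.

By Step 1, the unsettled times in $J$ have expected Lebesgue measure at most $CL^{2\delta}h$. By (\ref{eq:moment}) and the Cauchy--Schwarz inequality, their contribution to (\ref{eq:block}) is at most
\[
C(L^{3+2\delta})^{1/2}(L^{2\delta+1/4})^{1/2}=CL^{13/8+2\delta}\le CL^{7/4}.
\]

Suppose that $s$ is settled and that the trigger is absent. Then each molecule of $G_\rho$ present at time $s$ was born before $s-h$. The expected number of such molecules in $\widehat G_\rho$ is at most $CL^{1+\delta}e^{-ch}$. These times contribute at most $CL^{2+\delta}e^{-ch}\le C$.

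Suppose finally that $s$ is settled and that a veto $S\in Z_\rho$ is present. Then $S$ was present throughout $[s-1,s]$. Counting the durable births, we see that on this event $Y_S(s)$ is at least a Poisson variable with mean $2c_1L^3$, for some $c_1>0$. By Chebyshev's inequality, the probability that this event occurs together with $s<\zeta_K$ and $Y_S(s)<c_1L^3$ is at most $CL^{-3}$. By (\ref{eq:moment}), such times contribute at most $CL\cdot L^{1+\delta}L^{-3/2}$. At the times when $Y_S\ge c_1L^3$, the total death rate of $G_\rho$ is at least $cLG_\rho$ by (ii). The expected number of deaths of $G_\rho$ between $K$ and $(2L)\wedge\zeta_K$ is at most $G_\rho(K)$ plus the expected number of births, which is at most $CL^{2+\delta}$. So these times contribute at most $CL^{1+\delta}$. This proves (\ref{eq:block}).

By (iii) and (\ref{eq:block}), the expected integral over $J$ of the firing rate of $\rho$ in the full network is at most $CL^{\delta-2+7/4}=CL^{-1/5}$. This is summable over powers of two. The logical outflows have total rate at most $Cs^{\delta-2}$, which is integrable. Assertion (a) follows.

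\emph{Step 3: proof of (b).} Suppose that $\zeta_K=\infty$ and that $\rho$ is enabled at all large times. By (i), the species $Y_S$ with $S\in Z_\rho$ die out. After that, each durable molecule of $G_\rho$ lives for at least one unit of time. By the law of large numbers, for all large powers of two $L$ at least $cL^2$ of them are born during $[L,2L]$. Hence $\int^\infty G_\rho(s)s^{-2}ds=\infty$. By (iii), the integrated firing rate of $\rho$ is infinite. These firings are not faulty, so they are retained in both chains. \epf

\pfof{Theorem \ref{thm:main}} We prove (a) and (b) together. In the case of ${\cal N}$, put $n=\ell(x)$.

Suppose that the chain is explosive from $x$. We show that $n\notin U$. The inflows have constant rates, so only finitely many of them occur before an explosion. By the strong Markov property at the jump times, there is a state reachable from $x$ from which, with positive probability, the chain explodes without any inflow. Then $X^{(1)}$ is explosive from that state. Fix an exploding path of $X^{(1)}$ for which the conclusions of Lemmas \ref{lem:engine}(a) and \ref{lem:rules} hold, and which has finitely many faulty firings and logical outflows. By Lemma \ref{lem:rules}(a), almost every exploding path is of this kind. From some time on, the logical species change only by firings of enabled rules, and the number of control molecules is a constant $k\ge1$. We consider only this part of the path.

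We first show that rules acting on control molecules fire infinitely often. Otherwise, the set of control species present is eventually constant. There are four cases.
\begin{itemize}
\item It contains two species $p\ne p'$. Then the rule $p\to0$ with trigger $p'$ stays enabled.
\item It is $\{q\}$, where $q$ carries an increment or halt. Then the rule of $q$ stays enabled.
\item It is $\{q\}$, where $q$ tests register $j$. The only other rule that can fire is $R_j\to M_j$, and it can fire only once. By Lemma \ref{lem:rules}(b), it cannot stay enabled. Hence $q\to q''$ or $q\to\hat q$ eventually stays enabled.
\item It is $\{\hat q\}$. The only other rule that can fire is $M_j\to R_{j'}$. By Lemma \ref{lem:rules}(b), it fires until $M_j=0$. Then $\hat q\to q'$ stays enabled.
\end{itemize}
Each case contradicts Lemma \ref{lem:rules}(b). Since $k$ is constant, it follows that control molecules change their species infinitely often.

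Such a change is permitted only if all control molecules belong to one species. If $k\ge2$, then two control species are present after the change, and no further change is permitted. Therefore $k=1$.

The single control molecule passes through infinitely many instructions. Each completed test of register $j$ leaves $M_j=0$, and $M_j$ is created only during tests of $j$. So, from some time on, each test starts with its marker absent. Such a test consists either of $q\to q''$, if $R_j=0$, or of the four firings
\[
R_j\to M_j,\qquad q\to\hat q,\qquad M_j\to R_{j'},\qquad\hat q\to q',
\]
in this order. Thus the control molecule and the counts $R_j$ eventually follow an infinite run of the machine. In the case of ${\cal N}$, this run tests registers $1$ and $2$ infinitely often, so $M_1=M_2=0$ and $R_1+R_2=n$ between its instructions. By Lemma \ref{lem:machine}, $n\notin U$.

Conversely, suppose that $n\notin U$. Choose a configuration of the machine from which the run is infinite. In the case of ${\cal N}$, choose it at the label $q_0$, with registers $1$ and $2$ summing to $n$. By inflows and outflows alone, the chain can pass with positive probability from $x$ to a state $x'$ with prescribed numbers of all species that have flows. We prescribe one control molecule at the chosen label, the chosen register contents, a large number of molecules of $F$, and nothing else. In ${\cal N}$, the four species $R_1,R_2,M_1,M_2$ keep their values from $x$.

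From $x'$, firings of enabled rules follow the chosen run. In ${\cal N}$ this is true after the first two loops, because these loops also flush $M_1$ and $M_2$, and end with $R_1=n$ and $R_2=M_1=M_2=0$. So the control molecule is never removed. By Lemma \ref{lem:engine}(b), $X^{(2)}$ is explosive from $x'$.

The full chain can be coupled with $X^{(2)}$ until the first deleted transition. The deleted transitions have total rate $\beta+\gamma$, where $\gamma$ is the sum of the inflow constants. Writing $\EE^{(2)}$ for the expectation for $X^{(2)}$, we obtain
\[
\PP_{x'}(t_\infty<\infty)\ge\EE^{(2)}_{x'}\left[\exp\left(-\int_0^{t_\infty}(\beta(X_t)+\gamma)\,dt\right);\ t_\infty<\infty\right]>0
\]
by Lemma \ref{lem:rules}(a). Hence the chain is explosive from $x$. This proves (a) and (b). Part (c) is Lemma \ref{lem:ode} in the appendix. \epf

\begin{corollary}
The problem of deciding whether a reaction network with rational rate constants is nonexplosive is $\Pi^0_2$-complete. It remains so for fully open bimolecular networks with all rate constants equal to one. It is also undecidable whether a given bimolecular network is nonexplosive for all rate constants, and whether it is nonexplosive for some rate constants.
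\end{corollary}

\pf By Lemma \ref{lem:u}(a), $u_k^1(x)$ is a rational number that can be computed by solving a finite linear system. By Lemma \ref{lem:u}(b), nonexplosion means that for all $x$ and $j$ there is $k$ with $u_k^1(x)<2^{-j}$. This is a $\Pi^0_2$ condition. The other assertions follow from Theorem \ref{thm:main}(a), applied to a complete set $U$. \epf

\begin{remark}
The bounds $|y|\le2$ and $|y'|\le3$ are sharp. Suppose that $|y|\le1$ for all reactions, or that $|y'|\le2$ for all reactions. Then each reaction that increases $|x|$ has at most one reactant molecule. Hence $1+|x|$ is a drift function, and the chain is nonexplosive.
\end{remark}

\section{Applicability of drift conditions}\label{sec:drift}

In this section, we ask which drift functions are needed to prove nonexplosion. Those used in practice are typically linear, polynomial, logarithmic or of entropy type. Part (b) below shows that no such list is enough for bimolecular networks; one may take there for $g$ the integer part of an iterated logarithm, or the inverse Ackermann function. Part (a) is included for contrast. It only observes that the construction behind the converse theorems in \cite{Spieksma,Zhang} is effective.

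\begin{theorem}
\begin{itemize}
\item[(a)] Each nonexplosive network with rational rate constants has a drift function whose values can be computed to any precision.
\item[(b)] Let $g:\Z\to\Z$ be computable, nondecreasing and unbounded. There is a fully open bimolecular network such that, for all rate constants, the chain is nonexplosive and each drift function $V$ satisfies
\begin{equation}\label{eq:slow}
\liminf_{|x|\to\infty}\frac{V(x)}{g(|x|)}=0 .
\end{equation}
\end{itemize}
\end{theorem}

\pf (a) By Lemma \ref{lem:u}(a,b), for each $j$ a finite search finds $k_j$ such that $u^1_{k_j}(x)\le2^{-j}$ whenever $|x|\le j$. Put $V=\sum_{j\ge1}u^1_{k_j}$. The series converges at a computable rate, and ${\cal A}V\le V$. Moreover, $V(x)$ is at least the number of $j$ with $k_j<|x|$, which tends to infinity with $|x|$.

(b) Let $U$ be $\Pi^0_2$-complete, and consider the networks ${\cal N}_n$ of Theorem \ref{thm:main}(a). For integers $N\ge1$ and $m\ge0$, let $P(n,N,m)$ be the statement that there are rate constants in $[1/N,N]$ for ${\cal N}_n$ such that
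\begin{equation}\label{eq:cert}
g(k)\,u_k^N(0)\le N,\qquad k=0,1,\dots,m.
\end{equation}
By Lemma \ref{lem:u}(a), this asks whether a finite system of polynomial equations and inequalities with rational coefficients has a real solution. So $P$ is decidable, by Tarski's decision procedure for the real field \cite{Tarski}. The set $U'=\{n:\exists N\,\forall m\ P(n,N,m)\}$ is therefore $\Sigma^0_2$.

Let $n\in U'$. By compactness and continuity, one choice of rate constants satisfies (\ref{eq:cert}) for all $m$. For this choice $u_k^N(0)\to0$, so the chain is nonexplosive from $0$, and $n\in U$. Thus $U'\subseteq U$. Since $U$ is not $\Sigma^0_2$, there is $n\in U\setminus U'$.

For this $n$, the network ${\cal N}_n$ is nonexplosive for all rate constants. Suppose that, for some rate constants, it has a drift function $V$ that violates (\ref{eq:slow}). After replacing $V$ by a multiple of $V+1$, we have $V(x)\ge g(|x|)$ for all $x$, and still ${\cal A}V\le\alpha V$. Choose an integer $N\ge\max\{\alpha,V(0)\}$ such that all rate constants lie in $[1/N,N]$. Lemma \ref{lem:u}(c) gives (\ref{eq:cert}) for all $m$. Then $n\in U'$, a contradiction. \epf

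\section{Conclusion}\label{sec:conc}

We have shown that nonexplosion of stochastic mass-action networks is $\Pi^0_2$-complete at the smallest molecularity at which explosion is possible. This remains so for irreducible chains whose behaviour does not depend on the rate constants. It also holds for one fixed network when the initial state is the input. Consequently, the computable classification in dimension one \cite{XHW} has no counterpart for general networks, and no class of drift functions with a fixed computable lower growth rate covers all nonexplosive bimolecular networks. We have not tried to minimize the number of species in the fixed network, and we do not know the smallest number for which the bimolecular problem is undecidable.

\appendix
\section{Appendix}

This appendix contains the proofs of the lemmas of Section \ref{sec:def}, and the statement about the rate equations.
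\bigskip

\pfof{Lemma \ref{lem:u}} (a) Conditioning on the first jump gives the equations. They form a finite linear system, whose matrix is strictly diagonally dominant because $\alpha>0$. This gives uniqueness and continuity. If $|x|>k$, then $u_k^\alpha$ attains its maximum at $x$, so ${\cal A}u_k^\alpha(x)\le0$.

(b) The rates are bounded on finite sets. Hence, almost surely on $\{t_\infty<\infty\}$, we have $\tau_k<t_\infty$ for all $k$. On $\{t_\infty=\infty\}$ we have $\tau_k\uparrow\infty$. The assertion follows by dominated convergence.

(c) Up to and including time $\tau_k$, the chain stays in a finite set. By Dynkin's formula, $e^{-\alpha(t\wedge\tau_k)}V(X_{t\wedge\tau_k})$ is a nonnegative supermartingale. Let $t\to\infty$ and apply Fatou's lemma. \epf

\pfof{Lemma \ref{lem:machine}} Choose a primitive recursive relation $P$ such that $n\notin U$ if and only if $\exists a\,\forall b\ P(n,a,b)$. Replacing $P(n,a,b)$ by $\forall b'\le b\ P(n,a,b')$, we may assume that $P(n,a,b+1)$ implies $P(n,a,b)$.

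Write ``while $j\to j'$ do $\Gamma$'' for the loop that, as long as register $j$ is positive, moves one unit from $j$ to $j'$ and then executes the program $\Gamma$. Call a program \emph{bounded} if it is built from increments and the empty program by concatenation and by such loops, where the body $\Gamma$ never adds to the register $j$ of its loop. By induction on its structure, a bounded program reaches its end from each of its labels, whatever the register contents are. Indeed, if it starts inside the body of a loop, then it finishes the body, and afterwards each pass decreases register $j$.

A bounded program can clear a register by emptying it into a waste register. It can copy $j$ to $j'$ as follows: clear $j'$ and an auxiliary register $i$, execute ``while $j\to i$ do add one to $j'$'', and empty $i$ into $j$. It can repeat a bounded program as many times as a register indicates, by first copying that register to a private loop register. These are the operations of loop programs, which compute all primitive recursive functions \cite{MR}.

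The machine ${\cal M}$ has, among others, the registers $1,2,w,a,b,e$. It repeats the following cycle, which begins at the label $q_0$.
\begin{enumerate}
\item Empty $1$ into $2$. Empty $2$ into $1$. Clear $w$. Execute ``while $1\to2$ do add one to $w$''.
\item Execute a bounded program that clears its scratch registers and puts the truth value of $P(w,a,b)$ into $e$. This program restores $a$ and $b$, and does not use registers $1$ and $2$.
\item Test $e$. If it is zero, halt. Otherwise add one to $b$ and go to $q_0$.
\end{enumerate}
The first two steps are bounded programs. So each infinite run visits $q_0$ infinitely often. Suppose that a run is at $q_0$, that registers $1$ and $2$ sum to $n$, and that registers $a$ and $b$ hold $a_0$ and $b_0$. The run is infinite if and only if $P(n,a_0,b)$ holds for all $b\ge b_0$, that is, for all $b$. This proves (b). For (a), replace the first step by clearing $w$ and adding one to it $n$ times. \epf

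\begin{lemma}\label{lem:ode}
For the networks of Section \ref{sec:main} and all rate constants, each solution of the rate equations with nonnegative initial value exists for all $t\ge0$.
\end{lemma}

\pf Here the names of the species denote concentrations, which stay nonnegative. Suppose that the maximal interval of existence is $[0,\theta)$ with $\theta<\infty$, and put $s(t)=\int_0^tF$. The total concentration of the control species increases only through the inflows, so it is bounded. Hence $\dot A\le C(1+F)$ and $A\le C(1+s)$. Since $\dot F+\dot W\le C(1+AF)$, we get
\[
F+W\le C(1+s)^2 .
\]
The inflow of $W$ gives $W(\theta/2)>0$, and we have $\dot W\ge(cF-C)W$. So $W\ge c'e^{cs}$ on $[\theta/2,\theta)$, for some $c,c'>0$. The two estimates force $s$ to be bounded. Thus $A$, $F$ and $W$ are bounded.

The following quantities now have derivatives that are bounded above, and so they are bounded, in turn: $B$; $D$; the $G_\rho$ whose trigger is a control species; the total concentration of the logical species; all other $G_\rho$ and all $Y_S$. The solution is therefore bounded on $[0,\theta)$, which contradicts the maximality of $\theta$. \epf

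\end{document}
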